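\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\begin{document}

\title{Exact two--bit gates with arbitrarily small information loss
at fixed cooperativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a lossy cavity of fixed quality can perform an exact,
heralded two--bit gate on unknown, unencoded atomic qubits with an
arbitrarily small probability $\delta$ of destroying them. Given ideal
single--atom operations, a constant number of ancillas and on average
$O(\log 1/\delta)$ noisy gates suffice, provided that the excitation used
in each gate survives with probability $\eta>1/2$. This holds for every
cooperativity $C\ge42$, whereas earlier heralded gates lose their input
with probability of order $C^{-1/2}$. We prove that the threshold $1/2$
and the logarithmic cost are optimal, and we find the exact optimum for
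transferring a qubit between atoms.
\end{abstract}

\maketitle

An unknown quantum state cannot be copied and kept in reserve. This makes
a quantum gate more demanding than the preparation of an entangled state.
A preparation that goes wrong can be repeated, whereas a gate that goes
wrong normally destroys its input. The difference matters for atoms in an
optical cavity, where every interaction is exposed to photon loss and to
spontaneous emission.

Van Enk, Cirac and Zoller \cite{ECZ} showed that photon loss and
systematic errors need not limit the fidelity of a gate. With perfect
single--atom operations, they combined four noisy gates into one that is
exact whenever no error is detected. Otherwise the qubits are lost, with
a probability fixed by the hardware. Later work related such limits to
the cooperativity $C=g^2/\kappa\gamma$, where $g$ is the atom--cavity
coupling and $\kappa,\gamma$ are the cavity and atomic decay rates.
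Direct deterministic gates have errors of order $C^{-1/2}$
\cite{SM,Jandura}. The heralded gate of Borregaard {\em et al.}\
\cite{Bor15} has an arbitrarily small conditional error and fails with
probability about $6C^{-1/2}$. For gates based on the passive reflection
of one photon, this scaling has recently been shown to be optimal
\cite{Budget}. The known ways around it start from qubits that are
already protected. They may be kept in a memory that is unaffected by the
light and has a reliable gate to an optically active qubit
\cite{SM,Ramette}, or they may be encoded against gate failure
\cite{KLM,Bor17}. Encoding an unknown qubit, however, itself requires an
unprotected gate. Repeat--until--success gates \cite{RUS} preserve their
input only as long as no photon is lost.

Here we remove this limitation for unprotected qubits. Each of our
protocols either announces success, in which case its output is exact, or
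{\em aborts}, in which case the input counts as lost. The only two--atom
operation is a noisy {\em elementary gate}, in which an excitation
survives with probability $\eta$. We prove three results.
{\em (i)} For every $\eta>1/2$ and $\delta>0$ there is a controlled--$Z$
gate with abort probability at most $\delta$. It uses $O(\log1/\delta)$
elementary gates on average, and a number of ancillas that depends only
on $\eta$. Two ancillas per qubit suffice if $\eta>1/\sqrt2$.
{\em (ii)} The least abort probability for transferring a qubit out of an
atom that takes part in at most $n$ elementary gates is exactly
\begin{equation}
\label{opt}
\delta_n=\frac{1-\eta}{1+\eta\,\sigma_n},\qquad
\sigma_n=\sum_{k=0}^{n-1}(2\eta)^k .
\end{equation}
The same lower bound holds for the controlled--$Z$ gate, and it shows
that neither the threshold nor the logarithm in (i) can be improved.
{\em (iii)} If the errors are unknown but reproducible, as in
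Ref.~\cite{ECZ}, the abort probability can still be made arbitrarily
small whenever the purified gate of that work succeeds with probability
above $1/2$.

The idea is to expose the qubit to danger only once, with a very small
amplitude. The component created in this way then serves as a decoy for
a second component of equal size. A failure acting on the two together
reveals nothing about the qubit, and merely moves it to another atom.
Since the two components can afterwards be merged, the weight grows
geometrically at no further risk. That a jump which carries no
information can be undone is well known \cite{MZ}, and the protection we
use is that of the two--qubit parity code \cite{KLM}. What is new is that
the code is present only in a small component of the state, and that this
component can be amplified.

Let us first specify the physical model. As in Ref.~\cite{ECZ}, each atom
has qubit levels $\ket0,\ket1$ and an auxiliary level $\ket r$. Storage
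in these levels is perfect, and so are single--atom rotations,
measurements and resetting. We include the excited level $\ket e$, which
the cavity couples to $\ket r$ with an adjustable detuning. We assume
that $\ket e$ does not decay to $\ket0$ or $\ket1$, as on a closed
transition. (Ref.~\cite{Bor15} uses a closed transition for its auxiliary
atom; we need one in every atom.) Lost photons are never observed.

The elementary gate acts on a control atom $c$ and a target atom $t$. We
realize it by the weak--driving method of Ref.~\cite{Bor15}. The level
$\ket1_t$ is moved to $\ket r_t$, the Hamiltonian
\begin{align}
H={}&\Delta\ket e_c\bra e+\big[\Omega\ket e_c\bra1\nonumber\\
&+g\,a\,(\ket e_c\bra r+\ket e_t\bra r)+{\rm h.c.}\big]
\end{align}
acts for a time $\gamma\tau/2\Omega^2$, and $\ket r_t$ is moved back.
Here $a$ annihilates a cavity photon. If the control is in $\ket0$,
nothing happens. If it is in $\ket1$, any quantum jump leaves it outside
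the qubit levels for good. We say that the gate {\em fails} if the
control is found outside these levels at the end. In that case we also
measure the target, which is in $\ket0$ if and only if its input value
$x$ was $0$, and reset both atoms and the cavity.

Let $t_x$ be the amplitude for the control to remain in $\ket1$. At
$\Omega=0$ this state is stationary, while all states to which it can
couple are damped. Perturbation theory for this isolated eigenvalue of
the no--jump evolution gives
\begin{equation}
t_x=e^{-\tau/(z_x+iD)}+O(\Omega^2),\quad z_x=1+\frac{4C}{1+4Cx},
\end{equation}
locally uniformly in $\tau>0$ and $D=2\Delta/\gamma$. Thus
$t_1/t_0\to e^h$, with $h=\tau[(z_0+iD)^{-1}-(z_1+iD)^{-1}]$. At
$D^2=z_0z_1=1+8C$ both fractions have real part $1/(z_0+z_1)$, and
$h=i\pi$ for $\tau=\pi D(z_0+z_1)/(z_0-z_1)$. At this point
$\partial_\tau h$ is imaginary and nonzero, and
${\rm Re}\,\partial_Dh=2\tau D(z_1^{-1}-z_0^{-1})/(z_0+z_1)^2\ne0$.
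Hence $h$ is locally invertible, and by Brouwer's theorem a sufficiently
small continuous perturbation of it still takes the value $i\pi$ nearby.
We can therefore arrange $t_1=-t_0$ exactly at small finite $\Omega$,
with $\eta=|t_0|^2$ as close as we like to
\begin{equation}
\label{etaC}
\eta(C)=\exp\left[-\frac{\pi(1+4C)\sqrt{1+8C}}{8C^2}\right].
\end{equation}
This increasing function exceeds $1/2$ for $C\ge42$, and $1/\sqrt2$ for
$C\ge166$.

After removing the phase of $t_0$, the elementary gate is described by
the operators
\begin{equation}
\label{elem}
K=1-\Pi+\sqrt\eta\,\Pi Z,\qquad F_x=\sqrt{1-\eta}\,\Pi Q_x ,
\end{equation}
where $\Pi=\ket1_c\bra1$, $Q_x=\ket x_t\bra x$ and $Z=Q_0-Q_1$. The
operators $F_0,F_1$ are the failures, and we always know which of the
three has occurred. Results (i) and (ii) use only Eq.~(\ref{elem}), with
a known $0<\eta<1$. By rotating the target we may replace $Z$ by the
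Pauli operator along any axis. Two such operators anticommute when their
axes are orthogonal.

We shall also use a {\em filter}, which reduces the amplitude of $\ket0$
by rotating part of it to $\ket r$ and measuring that level. If the
filter fails, it reveals the value $0$. Filtering the control by
$\sqrt\eta$ turns $K$ into an exact controlled--$Z$ gate with success
probability $\eta$. With this {\em filtered gate} we can prepare any known
state of the ancillas by trying until we succeed.

We turn now to the amplification step. Let $\ket\psi$ be the unknown
state. It may be entangled with other systems, but operators applied to
it act only on the atom holding the qubit in question, which we call the
holder. We work with states of the form
\begin{equation}
\label{form}
\sqrt m\,\ket\psi\ket0+\sqrt w\,W\ket\psi\ket1 ,
\end{equation}
where $W$ is the Pauli operator along a known axis and the last factor is
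an ancilla, called the flag. The squared norm $m+w$ is the probability of
having come this far. To obtain a first such state, the {\em seed}, we
prepare an ancilla in $\sqrt{1-\epsilon}\ket0+\sqrt\epsilon\ket1$ and
apply the elementary gate from it to the holder. This gives
\begin{equation}
\label{seed}
m=1-\epsilon,\qquad w=\eta\epsilon .
\end{equation}
The gate fails with probability $(1-\eta)\epsilon$, and we then abort.
No other event will ever make us abort.

Suppose that the flag $b$ is correlated with a second ancilla $c$, so
that the state is
\begin{equation}
\label{before}
\sum_{b,c=0,1}\sqrt{p_{bc}}\;W^b\ket\psi\ket b\ket c\ket{\phi_c},
\qquad p_{01}=p_{11},
\end{equation}
where $\ket{\phi_c}$ are normalized states of any further ancillas. The
{\em doubling step} applies the elementary gate from $c$ to the holder,
with $Z$ replaced by a Pauli operator $S$ that anticommutes with $W$.

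Consider first a failure. Choose the eigenstates $\ket x$ of $S$ so that
$W\ket x=\ket{1-x}$, and write $\ket\psi=\sum_x\ket x\ket{\psi_x}$. The
failure projects $c$ on $\ket1$ and the holder on a known $\ket x$.
Because $p_{01}=p_{11}$, the remaining state is proportional to
\begin{equation}
\label{rescue}
\big(\ket0_b\ket{\psi_x}+\ket1_b\ket{\psi_{1-x}}\big)\ket{\phi_1}.
\end{equation}
Up to a known bit flip, {\em the qubit is now intact in atom} $b$.

If the gate does not fail, we measure $b$ in the basis
$\ket0\mp i\ket1$. The operators multiplying $\ket\psi$ for $c=0$ and
$c=1$ become, respectively,
\begin{subequations}
\begin{align}
(\sqrt{p_{00}}\pm i\sqrt{p_{10}}\,W)/\sqrt2
 &=\sqrt{m'/2}\;e^{\pm i\theta W},\\
\sqrt{\eta p_{11}}\,S(1\pm iW)/\sqrt2
 &=\sqrt{w'/2}\;Se^{\pm i\pi W/4},
\end{align}
\end{subequations}
where $\tan\theta=\sqrt{p_{10}/p_{00}}$ and
\begin{equation}
\label{double}
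m'=p_{00}+p_{10},\qquad w'=2\eta\,p_{11}.
\end{equation}
The two outcomes are equally likely. Applying $e^{\mp i\theta W}$ to the
holder and adding their probabilities, we recover the form (\ref{form})
with weights $m',w'$. The new flag is $c$, still accompanied by
$\ket{\phi_c}$, and
\begin{equation}
\label{axis}
W'=Se^{\pm i(\theta+\pi/4)W}
\end{equation}
is again a Pauli operator. By choosing $S$ we can make the upper sign
yield any prescribed $W'$ that anticommutes with $W$.

As a first application we transfer the qubit to some other, known atom.
Prepare a chain of $n$ ancillas in the state
\begin{equation}
\label{chain}
\sum_{c_1,\dots,c_n}\Big[T_0(c_1)\prod_{k=1}^{n-1}T_k(c_{k+1}|c_k)
\Big]^{1/2}\ket{c_1\dots c_n},
\end{equation}
where the $T_k$ are probability distributions with $T_0(1)=\epsilon$,
$T_k(1|1)=1$ and $T_k(1|0)=w_k/m_k$. The weights are
$w_k=\eta\epsilon(2\eta)^{k-1}$ and
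$m_k=1-\epsilon-\eta\epsilon\,\sigma_{k-1}$. We take
$\epsilon=1/(1+\eta\sigma_n)$, so that $m_n=w_n$. Since
$m_k=m_{k+1}+w_k$, each $w_k/m_k$ is at most one.

Use $c_1$ for the seed, and then apply doubling steps along the chain.
When $c_k$ is the flag, Eq.~(\ref{before}) holds with $p_{01}=p_{11}=w_k$,
$p_{10}=0$ and $p_{00}=m_k-w_k$. Equation~(\ref{double}) then gives
$m_{k+1},w_{k+1}$. A failure in any doubling step completes the transfer,
by Eq.~(\ref{rescue}). If none occurs, we reach Eq.~(\ref{form}) with
$m=w$. Measuring the holder along an axis orthogonal to that of $W$ then
produces the same state (\ref{rescue}) in the last ancilla. The abort
probability is $(1-\eta)\epsilon=\delta_n$, as stated in Eq.~(\ref{opt}).

For result (i) the number of atoms must stay fixed, so we supply the
chain in blocks. We now let each $c$ differ from the preceding $b$ with
probability $\rho/(1+\rho)$, where $\rho=w/m$. Then
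$p_{01}=p_{11}=mw/(m+w)$, and Eq.~(\ref{double}) gives
\begin{equation}
\label{rec}
\rho'=\frac{2\eta\rho}{1+\rho^2}\le1,\qquad
m'=m\,\frac{1+\rho^2}{1+\rho}\ge m\,e^{-\rho}.
\end{equation}
These numbers do not depend on the measurement outcomes, so they are
known in advance. Let $\ket{\chi_b}$ be the chain of $M$ atoms that
should follow a flag with value $b$. By symmetry, $\ket{\chi_1}$ is
$\ket{\chi_0}$ with all atoms flipped. Using one more atom $d$ we prepare
$\ket0_d\ket{\chi_0}+\ket1_d\ket{\chi_1}$. This takes $M$ consecutive
successes of the filtered gate, and hence at most $M\eta^{-M}$ elementary
gates on average.

To attach the block, we use the elementary gate as a controlled--NOT from
the flag to $d$, measure $d$, and flip the $M$ atoms if the result is
$1$. This appends $\ket{\chi_b}$ to the flag state $\ket b$, and
multiplies $w$ by $\eta$. If this gate fails, the flag is known to be
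$1$, and applying $W$ restores the qubit. A block is used up by $M$
doubling steps, after which all ancillas except the new flag are free
again. Thus $M+2$ ancillas suffice. For $M=1$ the controlled--NOT can act
directly on $\ket{\chi_0}$, and two suffice.

Fix $M$ and $0<\rho_*<1$ such that
\begin{equation}
\label{Lambda}
\Lambda=\eta\left(\frac{2\eta}{1+\rho_*^2}\right)^{M}>1 .
\end{equation}
This is possible for every $\eta>1/2$, and with $M=1$ if
$\eta>1/\sqrt2$. A {\em run} starts from a seed with
$\epsilon\le\rho_*/4$ and continues until a doubling step gives
$\rho\ge\rho_*$, the last block being shortened accordingly. Until then,
$\rho$ grows by at least the factor $\Lambda$ from each position in a
block to the same position in the next. Hence the number of blocks is
\begin{equation}
\label{J}
J\le1+\frac{\ln(\rho_*/\eta^2\epsilon)}{\ln\Lambda},
\end{equation}
and the values of $\rho$ entering the doubling steps sum to at most
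$M\rho_*\Lambda/(\Lambda-1)$.

There are at least two doubling steps, since $\rho$ starts below
$\rho_*/2$. Using Eq.~(\ref{axis}), we aim the last but one at an axis
orthogonal to those of both $W$ and $Z$, and the last one at $Z$. Both
outcomes are the desired ones with probability $1/4$. If they are not, we
measure the flag and restore the qubit. If they are, we filter the flag
by $\sqrt\rho$. A failure of the filter leaves $\ket\psi$ unchanged, and
its success, which has weight $2\rho m$, gives the encoded state
\begin{equation}
\label{encoded}
\big(\ket\psi\ket0+Z\ket\psi\ket1\big)/\sqrt2 .
\end{equation}
By Eqs.~(\ref{seed}) and (\ref{rec}), a run reaches this state with
probability at least
\begin{equation}
\label{q}
q=\frac{3\rho_*}{8}\exp\left(-\frac{M\rho_*\Lambda}{\Lambda-1}\right),
\end{equation}
which is {\em independent of} $\epsilon$. Every other ending, apart from
a failure of the seed, leaves the qubit intact in a known atom. We make
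that atom the holder and start another run.

The two--bit gate now follows as in the parity code \cite{KLM}. Give each
qubit its own ancillas, bring both to the form (\ref{encoded}), and apply
the filtered gate between the two flags. If it fails, it has at most
revealed their values $b_1,b_2$. We complete this measurement, undo
$Z_1^{b_1}Z_2^{b_2}$, and begin again. If it succeeds, we measure the
flags in the basis $\ket0\pm\ket1$. For outcomes $u_1,u_2=\pm1$ the
qubits undergo
\begin{equation}
\tfrac12\big(1+u_1Z_1+u_2Z_2-u_1u_2Z_1Z_2\big),
\end{equation}
which is the controlled--$Z$ gate up to known single--atom phases. If a
qubit has changed atoms along the way, we encode it once more with its
original atom as the last flag, and measure the holder in the basis
$\ket0\pm\ket1$. (We stop earlier if a failure happens to bring it back.)

On average there are at most $2/\eta+2<6$ encodings, and hence at most
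$6/q$ runs. Each run aborts with probability $(1-\eta)\epsilon$, so the
total abort probability is at most $3\epsilon/q$. We choose
$\epsilon=q\delta/3$. By Eq.~(\ref{J}) the mean number of elementary
gates, including those spent on the blocks, is $O(\log1/\delta)$. This
proves (i).

Next we prove the lower bound in (ii). Consider any adaptive protocol
made of the gates (\ref{elem}) and arbitrary single--atom operations,
with any number of ancillas, that succeeds with probability $1-\delta$.
Let the qubit in atom 1 be maximally entangled with a reference $R$. If
the task is the gate, let atom 2 start in $(\ket0+\ket1)/\sqrt2$.
Treating all outcomes as recorded, we describe each branch of the
protocol by a vector $V$, whose squared norm is its probability.

We need two quantities. The first is the smaller eigenvalue $\lambda(V)$
of the unnormalized state of $R$. No operation acts on $R$, and every
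successful ending leaves it maximally mixed. Hence the branch $V$
contributes at most $2\lambda(V)$ to the success probability. The second
is the entanglement monotone \cite{Vidal}
\begin{equation}
E(V)=\min_P\|V-P\|^2 ,
\end{equation}
where $P$ ranges over unnormalized product vectors with $R$ and atom 1 on
one side, and all other atoms on the other. Initially $E=0$. At a
successful ending of either task, $E\ge\|V\|^2/2$. An operation on one
side, with Kraus operators $G_j$, maps product vectors to product
vectors. Taking the optimal $P$, we find
$\sum_jE(G_jV)\le\sum_j\|G_j(V-P)\|^2=E(V)$.

Consider then an elementary gate with atom 1 as either control or target.
Write $V=P+N$, with $\|N\|^2=E(V)$. The vector $(1-\Pi)P$ is a product,
so
\begin{equation}
\label{EK}
E(KV)\le E(V)-\|\Pi N\|^2+\eta\|\Pi V\|^2 .
\end{equation}
In $F_xP$, atom 1 has been projected on one level, so $R$ is in a pure
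state. Projecting $R$ on the orthogonal state shows that
$\lambda(F_xV)\le\|F_xN\|^2$. The two failure branches therefore
contribute at most
\begin{equation}
\label{s}
s=2\sum_x\lambda(F_xV)\le2(1-\eta)\|\Pi N\|^2
\end{equation}
to the success probability, and at least
$l=(1-\eta)\|\Pi V\|^2-s\ge0$ to $\delta$.

Call a branch open if no gate on atom 1 has failed in it. Let $E_k$ be
the sum of $E$ over the open branches, taken just after their $k$th gate
on atom 1, or at their end if they stop earlier. Let $s_k,l_k$ be the sums
of $s,l$ over all $k$th gates applied in open branches. Then $E_0=0$ and
$\sum_kl_k\le\delta$, while Eqs.~(\ref{EK}) and (\ref{s}) give
\begin{subequations}
\label{steps}
\begin{align}
E_k&\le E_{k-1}+\frac{(\eta-\frac12)s_k+\eta\,l_k}{1-\eta},\\
s_k&\le2(1-\eta)E_{k-1}.
\end{align}
\end{subequations}
The probability $P_n$ of succeeding with at most $n$ gates on atom 1
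obeys $P_n\le s_1+\dots+s_n+2E_n$. The numbers $A_j=1+\sigma_{j+1}$
increase with $j$ and satisfy $A_0=2$ and
$A_j=2(1-\eta)+2\eta A_{j-1}$. Using Eqs.~(\ref{steps}) in turn,
\begin{align}
&s_k+A_{j-1}E_k-\frac{\eta A_{j-1}}{1-\eta}\,l_k\nonumber\\
&\quad\le A_{j-1}E_{k-1}+\frac{A_j-A_{j-1}}{2(1-\eta)}\,s_k
\le A_jE_{k-1}.
\end{align}
Summing over $k=1,\dots,n$ with $j=n-k+1$, we obtain
\begin{equation}
\label{lower}
P_n\le\frac{\eta A_{n-1}}{1-\eta}\,\delta
=\Big(\frac1{\delta_n}-1\Big)\delta .
\end{equation}

If atom 1 never takes part in more than $n$ gates, then $P_n=1-\delta$
and so $\delta\ge\delta_n$. The transfer based on Eq.~(\ref{chain}) is
therefore exactly optimal. For $\eta<1/2$, the limit $n\to\infty$ gives
$\delta\ge1-2\eta$, however many gates are used. Finally, if the mean
number of gates is $\bar n$, Markov's inequality gives
$P_n\ge\frac12-\delta$ for $n=\lceil2\bar n\rceil$. Then
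$\delta\ge\delta_n/2\ge(1-\eta)2^{-n-1}$, so $\bar n$ must grow at least
as $\log(1/\delta)$. This proves (ii).

Up to this point the elementary gate was calibrated. Ref.~\cite{ECZ}
allows instead for unknown systematic errors. In its model, after
relabeling the target levels, the gate acts in the absence of failure as
\begin{equation}
\ket c\ket x\mapsto(-1)^{cx}{\cal L}_{cx}\ket c\ket x ,
\end{equation}
and a change of laser phase gives a second version without the sign. A
failure again requires $c=1$ and allows $x$ to be read. We take the
${\cal L}_{cx}$ to be unknown complex numbers that are the same in every
use, in both versions, and for every pair of atoms. Ref.~\cite{ECZ}
relies on reproducibility of the first two kinds for its gate, and of the
third kind for its joint measurement. Its purified gate succeeds with
probability $p=|{\cal L}_{00}{\cal L}_{01}{\cal L}_{10}{\cal L}_{11}|^2$.

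We keep the symmetrization of that work, but divert half of it to a spare
atom. First apply the signed version to the target, and then the unsigned
version with the target temporarily flipped. Next, with the control
temporarily flipped, apply the unsigned version twice to the spare atom,
prepared once in $\ket0$ and once in $\ket1$. Every input acquires all
four factors ${\cal L}_{cx}$, so we obtain an exact controlled--$Z$ gate
with probability $p$. A failure in the first half reveals $c=1$ and $x$,
as before. A failure in the second half reveals $c=0$ and multiplies both
target states by the same number. It is harmless, because measuring any
remaining flags restores the qubits.

The protocol for (i) therefore works with this composite gate, which also
replaces the filtered gate. We set $\eta=1$ in
Eqs.~(\ref{seed})--(\ref{q}), and multiply both weights by $p$ for each
gate. If $p>1/2$, we can choose $M$ and $\rho_*$ so that
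$\Lambda p^{M+1}>1$, that is, $\nu=(M+1)\ln(1/p)/\ln\Lambda<1$. By
Eq.~(\ref{J}), a run succeeds with probability at least
\begin{equation}
q\,p^{1+(M+1)J}\ge q\,p^{M+2}\epsilon^\nu ,
\end{equation}
and it aborts with probability at most $\epsilon$. Hence
$\delta=O(\epsilon^{1-\nu})$, with a fixed number of atoms and a mean
number of gates polynomial in $1/\delta$. Only a lower bound on $p$ needs
to be known. This proves (iii).

These results have limits. We have not analyzed single--atom errors,
memory errors, drifts, or decay of $\ket e$ into the qubit levels, any of
which would leave a residual error. The constants in (i) are not
optimized, and they diverge as $\eta\to1/2$. The lower bound concerns
protocols built from Eq.~(\ref{elem}), so it does not exclude that another
use of the cavity works at a cooperativity below $42$.

To conclude, the information loss that accompanies a purified gate can be
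made as small as desired without improving the cavity. The threshold for
this is $\eta=1/2$, and above it the cost of a calibrated protocol is
logarithmic in the abort probability. Since the controlled--$Z$ gate and
single--atom operations are universal, the same holds for any joint
measurement or unitary operation on a fixed number of unencoded qubits.

\end{document}
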